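\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{maininner}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\themaininner{#1}\maininner}{\endmaininner}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Minimal networks on hyperbolic surfaces]{Minimal networks on closed hyperbolic surfaces and equilateral polyhedra in Minkowski space}
\author{Claude}
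\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal network is a trivalent geodesic graph with all angles equal to $2\pi/3$. Fomenko asked for a classification of minimal networks on closed hyperbolic surfaces. By the Gauss--Bonnet Formula, their disc faces have at least seven sides. We prove that every embedded trivalent graph whose disc faces have at least eight sides is a minimal network for some hyperbolic metric. Heptagons are also allowed, unless two adjacent heptagons lie between two large faces. For cellulations, the networks that we construct are Gauss images of convex polyhedra with equilateral faces in Minkowski space.

In genus two we remove the exception for cellulations: a trivalent cellulation is realized by a minimal network if and only if all its faces have at least seven sides. In higher genus the exceptional configuration remains undecided.
\end{abstract}

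\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main statements}
A \emph{minimal network} on a closed Riemannian surface is an embedded finite trivalent graph whose edges are geodesic and meet at angles $2\pi/3$. Such graphs are the one-dimensional counterparts of soap films. We study which topological types they can have on surfaces of constant curvature. We begin with the round sphere $\mathbb S^2$, where the answer is classical and underlies the description of the singularities of soap films \cite{Tay}.

\begin{theorem}[Heppes \cite{Hep}]\label{thm:heppes}
Up to isometry, $\mathbb S^2$ carries exactly nine minimal networks with at least one vertex. They have $3,4,5,6,7,8,9,10$ and $12$ faces.
\end{theorem}

The Gauss image of a convex polyhedron in $\R^3$ whose faces are equilateral triangles is a minimal network. In this way the last eight networks of Theorem~\ref{thm:heppes} correspond to the eight convex deltahedra \cite{FW}. The Gauss--Bonnet Formula says that a face of a minimal network on $\mathbb S^2$ has at most five sides, but this condition is not sufficient. For example, the trivalent cellulation with two triangles, two quadrilaterals and two pentagons is absent from the list.

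Minimal networks on flat tori were classified by A.~Ivanov, I.~Ptitsyna and A.~Tuzhilin \cite{IPT}. The problem of classifying them on surfaces of constant negative curvature was posed by A.~Fomenko, see \cite{Fom} and the account in \cite{VS2}. A.~Vdovina and E.~Selivanova \cite{VS1,VS2} treated the networks with a single face and gave examples glued from several copies of one regular polygon. When the faces have different numbers of sides, the regular polygons have different side lengths and cannot be glued. We know of no earlier general realization result in this case.

Let $S$ be a closed connected surface with $\chi(S)<0$, orientable or not, and let $G\subset S$ be a non-empty finite trivalent graph. It may be disconnected and may have loops and multiple edges. The \emph{faces} of $G$ are the components of $S\setminus G$. If a face is a disc, its \emph{size} is its number of sides, where an edge that has this face on both sides is counted twice. All other faces have size $\infty$. We call $G$ a \emph{cellulation} if all faces are discs. We call $G$ \emph{realizable} if it is isotopic to a minimal network for some hyperbolic metric on $S$.

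A hyperbolic $n$-gon with angles $2\pi/3$ has area $(n-6)\pi/3$. Hence all faces of a realizable graph have size at least $7$. Our first result says that, in contrast with the sphere, this condition is sufficient as soon as one local configuration is avoided.

Every edge has two \emph{side faces}. It also has two \emph{end faces}, which occupy the corners opposite to it at its endpoints. These four faces need not be distinct.

\begin{defi}
An edge is \emph{exceptional} if both its side faces have size $7$ and the sizes $p,q$ of its end faces satisfy
\[\tan^2\frac{\pi}{p}+\tan^2\frac{\pi}{q}<\frac17~.\]
\end{defi}

Since $\tan^2(\pi/8)>1/7$ and $2\tan^2(\pi/12)=14-8\sqrt3>1/7$, this forces $\min(p,q)\geq 9$ and $\max(p,q)\geq 13$.

\begin{maintheorem}{I}[Realization, intrinsic version]\label{thmI}
Let $G\subset S$ be a trivalent graph with all faces of size at least $7$ and with no exceptional edge. Then $G$ is realizable.
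\end{maintheorem}

\begin{cor}
A trivalent graph $G\subset S$ is realizable in each of the following cases:
\begin{enumerate}
\item all faces have size at least $8$;
\item all faces have size between $7$ and $12$;
\item all faces have size at least $7$, and no edge has heptagons on both sides.
\end{enumerate}
\end{cor}

As on the sphere, there is an extrinsic version. It takes place in Minkowski space $\R^{2,1}$.

\begin{maintheorem}{I'}[Realization, extrinsic version]\label{thmIp}
Let $S$ be oriented and let $G$ be a cellulation as in Theorem~\ref{thmI}. Then there exist a Fuchsian representation $\rho:\pi_1S\to{\rm SO}_0(2,1)$ and a $\rho$-invariant convex spacelike polyhedral surface in $\R^{2,1}$ such that all faces are equilateral triangles of side $1$ and the quotient is $S$ with the triangulation dual to $G$.
\end{maintheorem}

Our second result gives a complete answer for cellulations of the simplest surfaces.

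\begin{maintheorem}{II}\label{thmII}
Let $\chi(S)\in\{-1,-2\}$; for instance, let $S$ be the orientable surface of genus $2$. A trivalent cellulation of $S$ is realizable if and only if all its faces have at least seven sides.
\end{maintheorem}

Once $G$ is realizable, its realizations are parametrized by an open subset of Teichm\"uller space (Proposition~\ref{prop:open}).

These results fall short of a full solution of Fomenko's problem. Outside the range of Theorem~\ref{thmII}, we do not know whether graphs with exceptional edges are realizable.

\subsection{Sketch of the proof of Theorem~\ref{thmI} and related results}

The natural attempt is to fix a hyperbolic metric and minimize the length in the homotopy class of $G$, but then edges may collapse. This is the usual difficulty with geodesic nets, see \cite{HM,NP}. It disappears if the combinatorics is allowed to change, as in the construction of shortest spines by B.~Martelli, M.~Novaga, A.~Pluda and S.~Riolo \cite{MNPR}. For sufficiently connected cellulations it also disappears if the length is replaced by a quadratic energy \cite{CdV,LL}, but then the angles are not controlled.

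There is a dual attempt. Gluing equilateral triangles along the triangulation dual to a cellulation $G$ gives a flat metric with cone angles greater than $2\pi$. F.~Fillastre \cite{Fil} proved that any such metric is induced on a unique convex Fuchsian polyhedron in $\R^{2,1}$. Fillastre and R.~Prosanov \cite{FP} proved that, for every hyperbolic metric on $S$, it is dual to a unique balanced weighted geodesic cellulation. These theorems do not say where the edges are. The Gauss image is a minimal network of type $G$ when the edges of the polyhedron are those of the triangulation we started from, and this is what has to be arranged.

We assign a weight $w_f>0$ to every disc face $f$. It will be the squared Lorentzian distance from the origin to the vertex dual to $f$. These variables come from Yu.~Volkov's approach to the Alexandrov Theorem, developed by A.~Bobenko and I.~Izmestiev \cite{BI} and carried over to Minkowski space by L.~Brunswic \cite{Bru}. As in those works, convexity along an edge is a weighted Delaunay condition. For equilateral triangles it reads
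\begin{equation}\label{eq:intro}
w_a+w_b<1+w_c+w_d~,
\end{equation}
where $a,b$ are the side faces and $c,d$ the end faces. One equation per face remains to be solved: the total angle around its center must be $2\pi$.

We start from weights for which the angles are too small, and increase the angles. As long as \eqref{eq:intro} holds, the system obeys a maximum principle like the one in W.~Thurston's construction of circle packings \cite[Chapter 13]{Thu}. It shows that the weights increase, and it bounds them from above. If all faces have size at least $8$, the bound is smaller than $1/2$, so \eqref{eq:intro} can never fail. With heptagons the bound is about $0.76$. We then estimate the total angle of a face with a collapsed side, and find that only an exceptional edge can collapse (Lemma~\ref{lem:collapse}). Faces that are not discs receive small negative weights.

\subsection{Sketch of the proof of Theorem~\ref{thmII} and the remaining case}

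When $\chi(S)\geq-2$, the two end faces of a collapsing edge must coincide. If the largest face has at most $14$ sides, the weights are bounded from below well enough to prevent the collapse. Otherwise there are at most four faces, and we improve the upper bounds instead.

In higher genus we expect that sizes at least $7$ still suffice. However, rough numerical estimates, which we do not claim as a proof, indicate that \eqref{eq:intro} does fail when two heptagons lie between two very large faces and are otherwise surrounded by heptagons. The remaining case thus seems to need polyhedra in non-Fuchsian flat spacetimes.

\section{Background}

\subsection{Notation}\label{sec:notation}

The scalar product of $\R^{2,1}$ is $\la x,y\ra=-x_0y_0+x_1y_1+x_2y_2$, and $\HH^2$ is the set of future vectors with $\la x,x\ra=-1$. A unit spacelike vector $\nu$ is the outward normal of the half-plane $\{\la\cdot,\nu\ra\leq0\}$ of $\HH^2$. Two half-planes with $\la\nu,\nu'\ra=1/2$ intersect in a sector of angle $2\pi/3$.

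The boundary circles of a regular neighborhood of $G$ are called \emph{walks}. Each walk is divided cyclically into sides, and each edge of $G$ gives two sides. Let $\mc W$ be the set of walks. A disc face has a single walk, with which we identify it. Let $\mc D\subset\mc W$ be the set of disc faces, and let $|f|$ be the size of $f\in\mc D$.

We number the sides of a walk $f$ cyclically and denote by $f_i$ the walk across the $i$-th side. For an edge $e$, we always write $a,b$ for the walks along its two sides and $c,d$ for the walks through the corners opposite to $e$ at its endpoints. If $e$ is the $i$-th side of $a$, then
\begin{equation}\label{eq:neighbors}
a_i=b~,\qquad \{a_{i-1},a_{i+1}\}=\{c,d\}~.
\end{equation}

\subsection{Deformations of minimal networks}

The following consequence of the convexity of the distance is standard, compare \cite[Theorem 3.7]{MNPR}. It is not used in the proofs of the main theorems.

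\begin{prop}\label{prop:open}
A hyperbolic metric carries at most one minimal network isotopic to $G$. The metrics that carry one form an open subset of Teichm\"uller space.
\end{prop}

\begin{proof}
Let $V$ be the vertex set of $G$. Equivariant maps to $\HH^2$ of the lift of $G$ that are geodesic on edges are parametrized by $(\HH^2)^V$. The total length is a convex function on this space, and a minimal network is a smooth critical point. If the vertices move along geodesics, the second variation is the sum over the edges of $\int(|\nabla Y^\perp|^2+|Y^\perp|^2)$, where $Y$ is the Jacobi field of the variation. It vanishes only if the velocity of each vertex is tangent to all three edges, hence zero. So the critical point is non-degenerate and is the only minimum. By the Implicit Function Theorem it persists for nearby metrics, and it remains embedded.
\end{proof}

\section{Proof of Theorems~\ref{thmI} and~\ref{thmIp}}

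From now on all faces of $G$ have size at least $7$.

\subsection{The angle function}

Consider a point inside a sector of angle $2\pi/3$ in $\HH^2$, at distances $\arsinh x$ and $\arsinh y$ from the two boundary lines. The two perpendiculars from this point make the angle
\begin{equation}\label{eq:alpha}
\alpha(x,y)=\arccos\frac{\frac12+xy}{\sqrt{(1+x^2)(1+y^2)}}~,\qquad x,y\geq0~.
\end{equation}
We take \eqref{eq:alpha} as the definition of $\alpha$. With $z=y-x/2$ we have
\[(1+x^2)(1+y^2)-(\tfrac12+xy)^2=z^2+\tfrac34(1+x^2)~.\]
So $\alpha$ is smooth, takes values in $(0,\pi/2)$, and
\begin{equation}\label{eq:dalpha}
\frac{\partial\alpha}{\partial x}=-\frac{1}{1+x^2}\cdot\frac{z}{\sqrt{z^2+\frac34(1+x^2)}}~.
\end{equation}
For $n\geq7$ we define a convex cone and a function on it:
\[K_n=\{t\in\R_{\geq0}^{\Z/n\Z}:\ t_i\leq t_{i-1}+t_{i+1}\text{ for all }i\}~,\qquad A(t)=\sum_i\alpha(t_i,t_{i+1})~.\]
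Inequalities between vectors are understood coordinatewise.

\begin{lemma}\label{lem:monotone}
The derivative $\partial A/\partial t_i$ has the sign of $t_i-t_{i-1}-t_{i+1}$. In particular, if $t,t'\in K_n$ and $t\leq t'$, then $A(t)\geq A(t')$.
\end{lemma}

\begin{proof}
For fixed $x$, the right-hand side of \eqref{eq:dalpha} is an odd, strictly decreasing function of $z$. The derivative $\partial A/\partial t_i$ is the sum of its values, for $x=t_i$, at $z=t_{i-1}-t_i/2$ and $z=t_{i+1}-t_i/2$. This gives the sign. The second claim follows by integrating along the segment from $t$ to $t'$, which lies in $K_n$.
\end{proof}

We have $\alpha(x,x)=2\arcsin\big(1/(2\sqrt{1+x^2})\big)$. Hence $n\,\alpha(x,x)\leq2\pi$ if and only if $x\geq T_n$, with equality at $x=T_n$, where
\[T_n=\sqrt{\frac{1}{4\sin^2(\pi/n)}-1}~.\]
Since $\sin(2\pi/n)\leq2\sin(\pi/n)$, we have $T_n\leq\cot(2\pi/n)$. We also put
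\[W_n=\frac1{4T_n^2}=\frac{\sin^2(\pi/n)}{1-4\sin^2(\pi/n)}~.\]
This sequence is decreasing, and
\begin{equation}\label{eq:W}
W_7<0.763~,\quad W_8<\tfrac12~,\quad W_{14}>0.061~,\quad W_{15}>0.052~,\quad W_{17}>0.039~.
\end{equation}

The next estimate will be applied to a face with a side of length zero.

\begin{lemma}\label{lem:phi}
Let $0<\tau\leq u\leq v$ and $n\geq7$. Let $t\in K_n$ satisfy
\[t_{-1}+t_1=t_0\leq\tau~,\qquad t_{\pm2}\leq u~,\qquad t_i\leq v\quad\text{for }3\leq i\leq n-3~.\]
Then
\[A(t)\geq\Phi_n(\tau,u,v):=2\alpha(\tau/2,\tau)+2\alpha(\tau/2,u)+2\alpha(u,v)+(n-6)\,\alpha(v,v)~.\]
\end{lemma}

\begin{proof}
Choose $x\geq t_1$ and $x'\geq t_{-1}$ with $x+x'=\tau$, and let $t'=(\tau,x,u,v,\ldots,v,u,x')$. This vector has at least two consecutive entries $v$, and it belongs to $K_n$. By Lemma~\ref{lem:monotone}, $A(t)\geq A(t')$.

On the interval $[0,2y]$, the derivative \eqref{eq:dalpha} of $\alpha(\cdot,y)$ is non-positive, and its absolute value is decreasing. So $\alpha(\cdot,y)$ is convex there. Thus $\alpha(x,y)+\alpha(x',y)\geq2\alpha(\tau/2,y)$ for $y=\tau$ and for $y=u$, which gives $A(t')\geq\Phi_n(\tau,u,v)$.
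\end{proof}

Note that $\Phi_n$ increases with $n$. Table~\ref{table} lists the values that we need, each obtained by substitution in \eqref{eq:alpha}. In every row $\Phi_n>2\pi$. Rows 3--5 are used only for Theorem~\ref{thmII}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|cccc|cccc|c}
row & $n$ & $\tau$ & $u$ & $v$ & $\alpha(\tau/2,\tau)$ & $\alpha(\tau/2,u)$ & $\alpha(u,v)$ & $\alpha(v,v)$ & $\Phi_n$\\ \hline
1 & 7 & 0.662 & 0.789 & 0.789 & 55.29 & 55.43 & 46.22 & 46.22 & 360.10\\
2 & 8 & 0.880 & 1.020 & 1.020 & 52.43 & 52.55 & 40.97 & 40.97 & 373.84\\
3 & 7 & 0.668 & 0.741 & 0.803 & 55.22 & 55.27 & 46.68 & 45.89 & 360.23\\
4 & 7 & 0.682 & 0.771 & 0.771 & 55.05 & 55.11 & 46.65 & 46.65 & 360.27\\
5 & 7 & 0.674 & 0.674 & 0.815 & 55.15 & 55.15 & 47.58 & 45.60 & 361.36
\end{tabular}
\medskip
\caption{The last five columns are lower bounds, in degrees.}\label{table}
\end{table}

\subsection{Equiangular cells}

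Let $w\neq0$ be a real number and let $(h_i)_{i\in\Z}$ be an $n$-periodic sequence such that
\begin{equation}\label{eq:cellcond}
h_i>0~,\qquad w+h_i^2>0~,\qquad h_i<h_{i-1}+h_{i+1}~.
\end{equation}
Put
\begin{equation}\label{eq:lengths}
t_i=\frac{h_i}{\sqrt{|w|}}~,\quad r_i=\sqrt{w+h_i^2}~,\quad s_i^\pm=\arsinh\frac{2h_{i\pm1}-h_i}{\sqrt3\,r_i}~,\quad \theta_i=s_i^-+s_i^+~.
\end{equation}
By the last inequality of \eqref{eq:cellcond}, $\theta_i>0$.

\begin{lemma}\label{lem:cell}
\begin{enumerate}
\item If $w>0$, $n\geq7$ and $A(t)=2\pi$, then there is a convex hyperbolic $n$-gon with angles $2\pi/3$ and side lengths $\theta_1,\ldots,\theta_n$.
\item If $w<0$, then there is a hyperbolic annulus with the following boundary. One component is a broken geodesic with interior angles $2\pi/3$ and side lengths $\theta_1,\ldots,\theta_n$. The other is a closed geodesic of length $\beta_1+\dots+\beta_n$, where
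\begin{equation}\label{eq:beta}
\beta_i=\arsinh\Bigg(\sqrt{|w|}\,\frac{\sqrt{h_i^2+h_{i+1}^2-h_ih_{i+1}+3w/4}}{r_ir_{i+1}}\Bigg)~.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) choose $\varphi_i$ with $\varphi_{i+1}-\varphi_i=\alpha(t_i,t_{i+1})$, and set
\begin{gather*}
X=(\sqrt w,0,0)~,\qquad \eta_i=(0,-\sin\varphi_i,\cos\varphi_i)~,\\
\nu_i=\Big(t_i,\sqrt{1+t_i^2}\cos\varphi_i,\sqrt{1+t_i^2}\sin\varphi_i\Big)~.
\end{gather*}
In case (2) we have $t_i>1$. It follows that $\beta_i$ is well defined and positive, and that $\cosh\beta_i=(h_ih_{i+1}+w/2)/(r_ir_{i+1})$. Choose $\varphi_i$ with $\varphi_{i+1}-\varphi_i=\beta_i$, and set
\begin{gather*}
X=(0,0,-\sqrt{|w|})~,\qquad \eta_i=(\sinh\varphi_i,\cosh\varphi_i,0)~,\\
\nu_i=\Big(\sqrt{t_i^2-1}\cosh\varphi_i,\sqrt{t_i^2-1}\sinh\varphi_i,t_i\Big)~.
\end{gather*}
In both cases
\[\la X,X\ra=-w~,\quad\la\nu_i,\nu_i\ra=1~,\quad\la X,\nu_i\ra=-h_i~,\quad\la\nu_i,\nu_{i+1}\ra=\tfrac12~,\quad\pm\la\eta_i,\nu_{i\pm1}\ra>0~.\]
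The point
\begin{equation}\label{eq:foot}
y_i=(X+h_i\nu_i)/r_i
\end{equation}
belongs to $\HH^2$, and $(y_i,\eta_i,\nu_i)$ is an orthonormal frame. So the line orthogonal to $\nu_i$ is $L_i(s)=\cosh(s)\,y_i+\sinh(s)\,\eta_i$.

By \eqref{eq:lengths}, $\la y_i,\nu_{i\pm1}\ra=-\frac{\sqrt3}2\sinh s_i^\pm$. As $\nu_{i\pm1}$ is a unit vector, it follows that $\la\eta_i,\nu_{i\pm1}\ra=\pm\frac{\sqrt3}2\cosh s_i^\pm$. Therefore
\[\la L_i(s),\nu_{i\pm1}\ra=\tfrac{\sqrt3}{2}\sinh(\pm s-s_i^\pm)~.\]
Thus the half-planes with outward normals $\nu_{i-1}$ and $\nu_{i+1}$ cut out of $L_i$ the segment $\sigma_i=L_i([-s_i^-,s_i^+])$, of length $\theta_i$. The end of $\sigma_i$ is the beginning of $\sigma_{i+1}$. These segments form a broken line with angles $2\pi/3$ on the side opposite to the normals.

In case (1) all the half-planes contain the point $(1,0,0)$ in their interior. The polar angle around this point increases strictly along the broken line. On $\sigma_i$ it has a branch with values in $(\varphi_i-\pi/2,\varphi_i+\pi/2)$. At the common point of $\sigma_i$ and $\sigma_{i+1}$ the two branches differ by less than $2\pi$, so they agree. Hence over one period the polar angle increases by $A(t)=2\pi$. The broken line is therefore simple and closed, and it bounds the required polygon.

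In case (2) all the half-planes contain the line $\gamma=\{x_2=0\}$ in their interior, and all the $L_i$ lie in $\{x_2>0\}$. The orthogonal projection to $\gamma$ is strictly monotone along the broken line. The region between $\gamma$ and the broken line is invariant under the translation along $\gamma$ by $\beta_1+\dots+\beta_n$. Its quotient is the required annulus.
\end{proof}

\subsection{From weights to networks}

A \emph{weight} is a function $w:\mc W\to\R$. For a walk $f$ and an edge $e$ put
\[h_i(f)=\frac{1+w_{f_i}-w_f}{2}~,\qquad\delta_e=1+w_c+w_d-w_a-w_b~.\]
If $e$ is the $i$-th side of $f$, then by \eqref{eq:neighbors}
\begin{equation}\label{eq:delta}
h_{i-1}(f)+h_{i+1}(f)-h_i(f)=\delta_e/2~.
\end{equation}
For $f\in\mc D$ with $w_f>0$ and all $h_i(f)\geq0$, put
\[t_i(f)=\frac{1+w_{f_i}-w_f}{2\sqrt{w_f}}~,\qquad A_f(w)=A(t(f))~.\]
We will often use the obvious bound
\begin{equation}\label{eq:tbound}
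t_i(f)\leq\frac{1+M-m}{2\sqrt m}\qquad\text{if }w_f\geq m>0\text{ and }w_{f_i}\leq M~.
\end{equation}

Let $\mc U$ be the set of weights such that $0<w_f<1$ for $f\in\mc D$, $w_f=0$ for $f\notin\mc D$, and $\delta_e>0$ for all edges $e$. We regard it as an open subset of $\R^{\mc D}$. For $w\in\mc U$ and any walk $f$, the data $(w_f,h(f))$ satisfy \eqref{eq:cellcond}.

\begin{lemma}\label{lem:jacobian}
At every point of $\mc U$, the matrix $J=(\partial A_f/\partial w_g)_{f,g\in\mc D}$ is invertible, and $J\xi\geq0$ implies $\xi\geq0$.
\end{lemma}

\begin{proof}
Extend $\xi\in\R^{\mc D}$ by zero to $\mc W$. Suppose that its minimum is negative and is attained at $f\in\mc D$. The derivative of $t_i(f)$ in the direction $\xi$ is
\[\frac{\xi_{f_i}-\xi_f}{2\sqrt{w_f}}-\frac{t_i(f)\,\xi_f}{2w_f}>0~.\]
By \eqref{eq:delta} and Lemma~\ref{lem:monotone}, $(J\xi)_f<0$. This proves the second claim. Applying it to $\xi$ and $-\xi$, we see that $J$ has trivial kernel.
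\end{proof}

\begin{prop}\label{prop:glue}
If there is $w\in\mc U$ with $A_f(w)=2\pi$ for all $f\in\mc D$, then $G$ is realizable.
\end{prop}

\begin{proof}
If $G$ is not a cellulation, we first perturb $w$. For each $f\notin\mc D$ replace $w_f=0$ by $-\e_f^2$. By Lemma~\ref{lem:jacobian} and the Implicit Function Theorem, for small $\e=(\e_f)$ we can adjust the weights on $\mc D$, smoothly in $\e$, so that the equations $A_f=2\pi$ persist. The inequalities \eqref{eq:cellcond} persist too.

For $f\notin\mc D$ let $\ell_f(\e)$ be the sum of the numbers \eqref{eq:beta} over the sides of $f$, with the factor $\sqrt{|w_f|}$ replaced by $\e_f$. It has the sign of $\e_f$. The map $\e\mapsto(\ell_f)$ is smooth near $0$, and its differential at $0$ is diagonal with positive entries. So there is a small $\e$ for which all the $\ell_f$ are equal to the same number $\ell>0$. Then all $\e_f$ are positive. We fix this $\e$.

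Lemma~\ref{lem:cell} now gives a polygon for every $f\in\mc D$ and an annulus for every other walk. Let an edge $e$ be the $i$-th side of $a$. Then
\[r_i^2=w_a+h_i(a)^2=\frac{1+2(w_a+w_b)+(w_a-w_b)^2}{4}~.\]
By \eqref{eq:neighbors}, the numerators $2h_{i\pm1}(a)-h_i(a)$ in \eqref{eq:lengths}, which correspond to the two ends of $e$, are
\[\frac{1+2w_c-w_a-w_b}{2}\qquad\text{and}\qquad\frac{1+2w_d-w_a-w_b}{2}~.\]
All three expressions are symmetric in $a$ and $b$. So the two sides of $e$ have the same length, and we can glue all the pieces along $G$. At each vertex three angles $2\pi/3$ meet, so no cone points appear.

It remains to complete the faces that are not discs, along closed geodesics of length $\ell$. If the face is an annulus, we glue its two geodesics to each other. If it is a M\"obius band, we identify the opposite points of its geodesic. Otherwise it has negative Euler characteristic, and we glue in a hyperbolic surface of the same topological type with all boundary geodesics of length $\ell$. In each case we choose the directions of the gluings as in $S$. The result is a closed hyperbolic surface with a minimal network, and this pair is homeomorphic to $(S,G)$.
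\end{proof}

\subsection{A monotone deformation}

We call $w^0\in\mc U$ an \emph{initial weight} if $A_f(w^0)\leq2\pi$ for all $f\in\mc D$.

\begin{lemma}\label{lem:initial}
\begin{enumerate}
\item The formula $w^0_f=\tan^2(\pi/|f|)$, $f\in\mc D$, defines an initial weight.
\item If $G$ is a cellulation whose largest face has size $N\geq8$, then so does the formula $w^0_f=\max\{\tan^2(\pi/|f|),W_N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All values are smaller than $1/2$, so $w^0\in\mc U$. Let $|f|=n$. If $w^0_f=\tan^2(\pi/n)$, then
\[t_i(f)\geq\frac{1-w_f^0}{2\sqrt{w^0_f}}=\cot\frac{2\pi}n\geq T_n~.\]
Otherwise $w^0_f=W_N$ is the smallest value of $w^0$, and $t_i(f)\geq1/(2\sqrt{W_N})=T_N\geq T_n$. By Lemma~\ref{lem:monotone}, $A_f(w^0)\leq A(T_n,\ldots,T_n)=2\pi$.
\end{proof}

\begin{defi}
A weight $w$ is \emph{degenerate at an edge $e$} if it vanishes outside $\mc D$, if $0<w_f\leq W_7$ and $A_f(w)\leq2\pi$ for all $f\in\mc D$, if $\delta_{e'}\geq0$ for all edges $e'$, and if $\delta_e=0$.
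\end{defi}

For such a weight, \eqref{eq:delta} gives $t(f)\in K_{|f|}$ for every $f\in\mc D$.

\begin{prop}\label{prop:alternative}
Let $w^0$ be an initial weight. If $G$ is not realizable, then some weight $w\geq w^0$ is degenerate at some edge.
\end{prop}

\begin{proof}
If $\mc D$ is empty, Proposition~\ref{prop:glue} applies to $w=0$. So we assume that $\mc D\neq\emptyset$. Let $\kappa_f=2\pi-A_f(w^0)\geq0$, and let $w(s)$, $0\leq s<s_*$, be the maximal solution in $\mc U$ of
\[\dot w=J(w)^{-1}\kappa~,\qquad w(0)=w^0~.\]
Then $A_f(w(s))=A_f(w^0)+s\kappa_f$. If $s_*>1$, Proposition~\ref{prop:glue} applies to $w(1)$. Hence $s_*\leq1$.

By Lemma~\ref{lem:jacobian}, $w(s)$ is non-decreasing. It is bounded, so it has a limit $w\geq w^0$ as $s\to s_*$, and $w\notin\mc U$ by maximality. By continuity, $\delta_e\geq0$ for all edges, and $t(f)\in K_{|f|}$ and $A_f(w)\leq2\pi$ for all $f\in\mc D$.

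Let $f$ be a disc face of largest weight, $n=|f|$ and $x=1/(2\sqrt{w_f})$. Then $t_i(f)\leq x$ for all $i$, so Lemma~\ref{lem:monotone} gives $n\,\alpha(x,x)\leq A_f(w)\leq2\pi$. Thus $x\geq T_n$, that is,
\[w_f\leq W_n\leq W_7<1~.\]
As $w\notin\mc U$, it follows that $\delta_e=0$ for some edge $e$.
\end{proof}

\subsection{Collapsing edges}

\begin{lemma}\label{lem:collapse}
Let $w$ be degenerate at $e$. Then $w_c+w_d<1/7$, and $a$ and $b$ are heptagons.
\end{lemma}

\begin{proof}
We may assume that $w_a\geq w_b$. Since $w_a+w_b=1+w_c+w_d\geq1$, we have $w_a\geq1/2$, so $a\in\mc D$. Number the sides of $a$ so that $e$ is the side $0$. By \eqref{eq:delta},
\begin{equation}\label{eq:t0}
t_{-1}(a)+t_1(a)=t_0(a)\leq\frac1{2\sqrt{w_a}}~.
\end{equation}
Suppose that $w_a\geq4/7$. Then $t_0(a)\leq\sqrt7/4<0.662$. By \eqref{eq:tbound} with $m=4/7$ and $M=0.763$, we have $t_i(a)<0.789$ for all $i$. Lemma~\ref{lem:phi} and row~1 of Table~\ref{table} give $A_a(w)>2\pi$, a contradiction. Therefore
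\[\tfrac37<w_b\leq w_a<\tfrac47~,\qquad w_c+w_d=w_a+w_b-1<\tfrac17~.\]
In particular, $b\in\mc D$.

Now let $f$ be $a$ or $b$, with $e$ as its side $0$. Again $t_{-1}(f)+t_1(f)=t_0(f)$. By \eqref{eq:tbound} with $m=3/7$ and $M=4/7$, we have $t_0(f)\leq4/\sqrt{21}<0.88$. With $M=0.763$, we get $t_i(f)<1.02$ for all $i$. If $|f|\geq8$, then Lemma~\ref{lem:phi} and row~2 give $A_f(w)>2\pi$. So $|f|=7$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thmI}]
Suppose that $G$ is not realizable. Apply Proposition~\ref{prop:alternative} to the initial weight of Lemma~\ref{lem:initial}(1). We obtain a weight $w\geq w^0$ that is degenerate at an edge $e$. Let $p,q$ be the sizes of the end faces of $e$. By Lemma~\ref{lem:collapse}, the side faces of $e$ are heptagons, and
\[\tan^2\frac\pi p+\tan^2\frac\pi q=w^0_c+w^0_d\leq w_c+w_d<\frac17~.\]
So $e$ is exceptional, which contradicts the hypothesis.
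\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIp}]
The argument above shows that no weight $w\geq w^0$ is degenerate. So the deformation in the proof of Proposition~\ref{prop:alternative} reaches $s=1$, and the network is the one built in Proposition~\ref{prop:glue}. Lift it to $\HH^2$, and let $\rho$ be the holonomy. Each lifted face $F$ comes with the future timelike vector $X_F$ from the proof of Lemma~\ref{lem:cell}, and these vectors form finitely many $\rho$-orbits.

Let $F$ and $F'$ share a side, and let $\nu$ be its outward normal for $F$. We saw in the proof of Proposition~\ref{prop:glue} that the number $r_i$, and the numbers $s_i^\pm$ at the two ends of this side, are the same for both faces. So the point \eqref{eq:foot} is also the same, and $X_F+h\nu=X_{F'}-h'\nu$, where $h,h'$ are the two values of $h_i$. Since $h+h'=1$,
\begin{equation}\label{eq:jump}
X_{F'}-X_F=\nu~.
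\end{equation}

Define a function $H$ on the open future cone by $H=\la X_F,\cdot\ra$ on the cone over $F$. By \eqref{eq:jump} it is continuous, and near an interior point of a common side it equals $\max\{\la X_F,\cdot\ra,\la X_{F'},\cdot\ra\}$. So it is convex along generic segments, hence convex. Thus $H=\max_F\la X_F,\cdot\ra$. The set where $H=\la X_F,\cdot\ra$ is convex and does not extend across any side of $F$, so it is exactly the cone over $F$.

Let $P$ be the convex hull of the $X_F$. The convex hull of finitely many orbits of a cocompact Fuchsian surface group in the open future cone is closed, its boundary is a locally finite polyhedral surface, and all its supporting planes are spacelike, see \cite[Section 2.2]{FP}. The supporting plane with normal $x\in\HH^2$ meets $P$ in the convex hull of the $X_F$ with $x\in F$. Hence the faces, edges and vertices of $\partial P$ are dual to the vertices, edges and faces of the lifted network. By \eqref{eq:jump}, all faces are triangles with sides of length $1$.
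\end{proof}

\section{Proof of Theorem~\ref{thmII}}

We have seen that the condition is necessary. Let $G$ be a trivalent cellulation with all faces of size at least $7$, let $\chi(S)\geq-2$, and suppose that $G$ is not realizable. By the Euler Formula,
\begin{equation}\label{eq:euler}
\sum_{f\in\mc D}(|f|-6)=-6\chi(S)\leq12~.
\end{equation}
Let $N$ be the largest size of a face. By Theorem~\ref{thmI}, $N\geq13$. Proposition~\ref{prop:alternative} and Lemma~\ref{lem:initial}(2) give a weight $w$, degenerate at an edge $e$, with
\begin{equation}\label{eq:lower}
w_f\geq\max\{\tan^2(\pi/|f|),W_N\}\qquad\text{for all faces }f~.
\end{equation}
By Lemma~\ref{lem:collapse}, $a$ and $b$ are heptagons and $w_c+w_d<1/7$. In particular, $N\leq17$ by \eqref{eq:euler}. As before, we assume that $w_a\geq w_b$ and that $e$ is the side $0$ of $a$, so that \eqref{eq:t0} holds.

\subsection{The end face and its neighbors}

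\begin{lemma}\label{lem:cd}
We have $c=d$ and $c\neq a,b$. Moreover, $w_c<1/14$ and $w_a\geq1/2+W_N$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, the faces $c$ and $d$ have size at least $9$, so they differ from $a$ and $b$. Suppose that $c\neq d$. Then $|c|+|d|\leq23$ by \eqref{eq:euler}. The function $x\mapsto\tan^2(\pi/x)$ is convex and decreasing for $x>2$, so $w_c+w_d\geq2\tan^2(\pi/12)>1/7$. This is a contradiction. Hence $c=d$ and $w_c<1/14$. Finally, $2w_a\geq w_a+w_b=1+2w_c\geq1+2W_N$.
\end{proof}

We say that a face \emph{touches} $c$ if it is equal to $c$ or shares an edge with $c$. Since $G$ is trivalent, every face with a corner at a vertex of $c$ touches $c$. In particular, $a$, $b$, $a_2$ and $a_{-2}$ touch $c$.

\begin{lemma}\label{lem:touch}
If $f$ touches $c$, then $w_f<0.67$.
\end{lemma}

\begin{proof}
This is clear for $f=c$. Otherwise, number the sides of $f$ so that $f_0=c$, and suppose that $w_f\geq0.67$. By \eqref{eq:tbound} with $M=1/14$ and with $M=0.763$,
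\[t(f)\leq(0.246,0.668,\ldots,0.668)\in K_{|f|}~.\]
By \eqref{eq:alpha}, $\alpha(0.246,0.668)>57.55^\circ$ and $\alpha(0.668,0.668)>49.13^\circ$. So Lemma~\ref{lem:monotone} gives
\[A_f(w)>2\cdot57.55^\circ+5\cdot49.13^\circ=360.75^\circ~,\]
a contradiction.
\end{proof}

\subsection{End of the proof}

We distinguish three cases. In each of them we bound $w_a$ from below by Lemma~\ref{lem:cd} and \eqref{eq:W}, and then bound $t(a)$ from above by \eqref{eq:t0} and \eqref{eq:tbound}.

\medskip

\emph{Case 1: $N\leq14$.} Then $w_a>0.561$. The faces $a_{\pm2}$ have weight less than $0.67$ by Lemma~\ref{lem:touch}, and the faces $a_{\pm3}$ have weight less than $0.763$. Hence
\[t_0(a)<0.668~,\qquad t_{\pm2}(a)<0.741~,\qquad t_{\pm3}(a)<0.803~.\]
By Lemma~\ref{lem:phi} and row~3 of Table~\ref{table}, $A_a(w)>2\pi$.

\medskip

\emph{Case 2: both $a_3$ and $a_{-3}$ touch $c$.} Since $N\leq17$, we have $w_a>0.539$. The four faces $a_{\pm2},a_{\pm3}$ have weight less than $0.67$. Hence
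\[t_0(a)<0.682~,\qquad t_{\pm2}(a)<0.771~,\qquad t_{\pm3}(a)<0.771~.\]
By Lemma~\ref{lem:phi} and row~4, $A_a(w)>2\pi$.

\medskip

\emph{Case 3: $N\geq15$, and a face $o\in\{a_3,a_{-3}\}$ does not touch $c$.} We first check that $a\neq b$. Otherwise $e$ is also the side $j$ of $a$ for some $j\neq0$. Then $a_j=a$ and $a_{j\pm1}=c$. Since $a_{\pm1}=c\neq a$, we have $j\in\{\pm2,\pm3\}$ modulo $7$, so one of $a_3,a_{-3}$ is $c$. The sides $3$ and $-3$ of a heptagon are consecutive, so both $a_3$ and $a_{-3}$ touch $c$. This contradicts the choice of $o$.

Thus $a,b,c,o$ are four distinct faces. As $N\geq15$, \eqref{eq:euler} shows that $N=15$ and that there are no other faces. So $w_a>0.552$. The faces $a_{\pm2}$ touch $c$, hence belong to $\{a,b,c\}$, and their weights are at most $w_a$. Therefore
\[t_0(a),\ t_{\pm2}(a)\leq\frac1{2\sqrt{w_a}}<0.674~,\qquad t_{\pm3}(a)<0.815~.\]
By Lemma~\ref{lem:phi} and row~5, $A_a(w)>2\pi$.

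\medskip

In every case we contradict the inequality $A_a(w)\leq2\pi$. Hence $G$ is realizable, and Theorem~\ref{thmII} is proved.\qed

\end{document}
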